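\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Le}{L^2(\R,e)}
\newcommand{\nn}[1]{[\![#1]\!]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Div}{div}

\title[Weak similarity and the Kato problem]{Weak similarity and the Kato square root problem for general boundary conditions}
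\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a real elliptic operator $-\Div A\nabla$, with Lipschitz coefficients on a bounded Lipschitz domain of $\R^d$, $d\ge2$, has the Kato square root property under all variational boundary conditions. This happens if and only if the skew-symmetric part of $A$ annihilates the normal vector almost everywhere on the boundary. In particular, the Kato conjecture for general boundary conditions, listed as an open problem by Auscher in 2001, is false on every such domain and for every constant real non-symmetric elliptic matrix. The boundary conditions we construct only identify boundary points, and their semigroups are Markovian. We then show that, for $d\ge4$, the Lipschitz assumption in the theorem of Auscher and Tchamitchian on Neumann conditions cannot be replaced by any weaker modulus of continuity, even for constant real coefficients. Both results come from an exact formula for the square root of a log-self-similar Markov generator, which we derive from the weak similarity relation of Patie and Sarkar. Explicit examples close the paper.
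\end{abstract}

\maketitle

\section{Introduction}

The domain of the square root of a non-negative self-adjoint operator is the domain of its form. The question whether this survives without symmetry goes back to Kato \cite{Kato61} and Lions \cite{Lions}. McIntosh \cite{Mc72} showed that it does not for abstract forms, and the question then became a conjecture about elliptic operators. On $\R^d$ it was proved by Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMT}. We refer to the lectures \cite{Aus} for its history.

This paper is about the role of the boundary. Let $\Omega\subset\R^d$ be open and let $A$ be a bounded, uniformly elliptic matrix function on $\Omega$. A \emph{boundary condition} is a closed subspace $V$ of $H^1(\Omega)$ which contains $H^1_0(\Omega)$. The form
\begin{equation}\label{eq:form}
\fa(u,v)=\int_\Omega A\nabla u\cdot\nabla\overline v,\qquad u,v\in V,
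\end{equation}
defines an m-accretive operator $L$ in $L^2(\Omega)$, and the conjecture asserts the \emph{square root property}
\begin{equation}\label{eq:kato}
\D(L^{1/2})=V .
\end{equation}

On an interval, \eqref{eq:kato} holds for every boundary condition \cite{AT92}. On strongly Lipschitz domains, Auscher and Tchamitchian \cite{AT03} proved it for the Dirichlet and the Neumann conditions. Auscher \cite[Section 6]{Aus} then listed two further problems for second order operators on these domains. The first, Problem 11, is Lions' question on mixed conditions. It had been treated for H\"older coefficients in \cite{Mc85}, was solved by Axelsson, Keith and McIntosh \cite{AKM}, and has since been carried to rougher geometries \cite{EHT14,BEH,BHSTW}. We also mention the sufficient conditions on $V$ given in \cite{EHT16} and the recent treatment of Robin conditions in \cite{BR}. The second, Problem 12, asks for a proof of \eqref{eq:kato} under general boundary conditions. To our knowledge it has remained open, and it is our first motivation.

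Our principal result, Theorem \ref{thm:main}, answers it in the negative and identifies the obstruction. For a real Lipschitz matrix $A$ on a bounded Lipschitz domain with outer normal $\nu$,
\[
\eqref{eq:kato}\text{ holds for every }V\iff (A-A^\top)\nu=0\ \text{ a.e.~on }\partial\Omega .
\]
Thus neither rough coefficients nor a rough boundary are needed for the conjecture to fail.

A second motivation is the search for minimal geometric assumptions, see \cite[Section 1]{BEH}. The Neumann case is known on $(\varepsilon,\delta)$-domains \cite{BEH}, a class which includes some fractals but not all H\"older domains. Theorem \ref{thm:holder} shows that, for $d\ge4$, no modulus of continuity of the boundary weaker than the Lipschitz one is sufficient, even when $A$ is real and constant.

Our tool comes from the spectral theory of self-similar Markov processes. Patie and Sarkar \cite{PS} showed that the operators $e^{-x}\psi(D)$, for a large class of L\'evy--Khintchine exponents $\psi$, are weakly similar to the multiplication by $e^{-x}$. The intertwining operator is a Fourier multiplier. Its symbol solves a first order difference equation, and is a ratio of the Bernstein-gamma functions \cite{PSav} of the two Wiener--Hopf factors of $\psi$. In \cite{PS} this serves to describe spectra. We use it to compute a square root.

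Here is the strategy. We take $\psi(\xi)=|\xi|+\ii k\xi$ with $k>0$, the exponent of a Cauchy process with drift. The form of $e^{-x}\psi(D)$ weights low frequencies by $|\psi|\asymp|\xi|$. The weak similarity relation shows that the squared norm of the square root weights them instead by the squared modulus of one Wiener--Hopf factor, that is by $|\xi|^{2\rho}$, where $\rho<\frac12$ is the positivity parameter of the process. So the square root property fails for this non-local operator. Next, $\psi(D)$ is the Dirichlet-to-Neumann map of a constant non-symmetric matrix on the half-plane, which for $k=0$ is Spitzer's description of the Cauchy process \cite{Spi}. It therefore appears when one zooms in at a boundary point where $(A-A^\top)\nu\ne0$. It remains to produce the weight $e^x$. We do this by identifying, through the exponential map, many microscopic pieces of the boundary with one much larger piece. For Neumann conditions, we attach rooms of exponentially growing volume to a thin plate.

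Three earlier ideas are close to ours. The counterexample of \cite{Mc72} also combines geometric weights with a translation invariant operator whose symbol has a jump, and our model can be seen as a Markovian relative of it. Skew-symmetric coefficients of the same type were used in \cite{KKPT} for counterexamples about boundary value problems. Building a prescribed operator into a Neumann problem by rooms and passages is classical, see e.g.~\cite{HSS}.

After fixing the notation, we state the results in Section \ref{sec:main} and collect some tools in Section \ref{sec:prelim}. Section \ref{sec:model} treats the model operator and gives a transfer principle, which is applied in Sections \ref{sec:bc} and \ref{sec:holder}. Section \ref{sec:ex} contains examples.

\subsection{Notations and preliminaries}
\subsubsection{Operators}
Inner products are linear in the first variable. We write $\D(T)$ and $T^*$ for the domain and the adjoint of $T$. An m-accretive operator $T$ has a unique m-accretive square root. It satisfies $(T^{1/2})^*=(T^*)^{1/2}$, $\D((1+T)^{1/2})=\D(T^{1/2})$ and
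\begin{equation}\label{eq:bal}
T^{1/2}f=\frac1\pi\int_0^\infty\lambda^{-1/2}\,T(\lambda+T)^{-1}f\,d\lambda,\qquad f\in\D(T),
\end{equation}
see \cite{Kato61} and \cite[Section V.3.11]{KatoBook}. Following \cite{PS}, we call a relation $\Lambda T_1=T_2\Lambda$ a \emph{weak similarity} when $\Lambda$ is injective with dense domain and dense range. In this paper $\Lambda$ is bounded, but its inverse is not.

\subsubsection{The shifted Fourier transform}
Let $\Le=L^2(\R,e^xdx)$, with inner product $\langle\cdot,\cdot\rangle_e$ and norm $\|\cdot\|_e$. We put $\F_f(z)=(2\pi)^{-1/2}\int_\R e^{-\ii xz}f(x)dx$. The map $f\mapsto\F^e_f=\F_f(\cdot+\ii/2)$ is unitary from $\Le$ onto $L^2(\R)$.

\subsubsection{The half-plane}
Let $\R^2_+=\{(x,y);\ y>0\}$ and $Q_R=(-R,R)\times(0,R)$. The trace of a function $U$ on $\{y=0\}$ is written $U_0$. We set $\cD=C_c^\infty(\R\times[0,\infty))$ and
\[
\cE=\{U;\ U\in H^1(Q_R)\text{ for all }R,\ \nabla U\in L^2(\R^2_+),\ U_0\in\Le\},
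\]
with $\|U\|_\cE^2=\|\nabla U\|_2^2+\|U_0\|_e^2$. For $k>0$, let
\begin{equation}\label{eq:B}
B_k=\begin{pmatrix}1&k\\-k&1\end{pmatrix},\qquad \fq(U,\Phi)=\int_{\R^2_+}B_k\nabla U\cdot\nabla\overline\Phi .
\end{equation}

\subsection{Standing assumptions}
From now on $d\ge2$, $\Omega$ is bounded, and $A$ is real, bounded and uniformly elliptic. We write $N=\frac12(A-A^\top)$. A Lipschitz domain is always strongly Lipschitz, that is, locally the region above a Lipschitz graph in suitable orthonormal coordinates. On its boundary, ``a.e.'' refers to the surface measure. Note that $L^*$ is the operator attached to $A^\top$ and the same space $V$.

\section{Main results}\label{sec:main}

\subsection{The square root of a log-self-similar generator}
Fix $k>0$. We define an operator $\cA$ in $\Le$, in the manner of \cite{AtE}, by declaring that $\cA f=g$ when there is $U\in\cE$ with
\begin{equation}\label{eq:defA}
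U_0=f\quad\text{and}\quad\fq(U,\Phi)=\langle g,\Phi_0\rangle_e\ \text{ for all }\Phi\in\cE .
\end{equation}
It is m-accretive by Lemma \ref{lem:E}. Green's formula shows that it is a realization of $e^{-x}\psi(D)$, where
\begin{equation}\label{eq:WH}
\psi(\xi)=|\xi|+\ii k\xi=c\,(-\ii\xi)^{\rho}(\ii\xi)^{1-\rho},\qquad c=\sqrt{1+k^2},
\end{equation}
and $\rho\in(0,\frac12)$ is given by $1-2\rho=\beta:=\frac2\pi\arctan k$. The Bernstein-gamma functions of the Wiener--Hopf factors $z^\rho$ and $z^{1-\rho}$ are $\Gamma^\rho$ and $\Gamma^{1-\rho}$. Accordingly, we define $\Lambda$ by
\begin{equation}\label{eq:m}
\F^e_{\Lambda f}(\xi)=m\Big(\xi+\frac\ii2\Big)\F^e_f(\xi),\qquad m(z)=\frac{\Gamma(1+\ii z)^{1-\rho}}{\Gamma(-\ii z)^{\rho}},
\end{equation}
and we let $\cM$ be the self-adjoint operator of multiplication by $ce^{-x}$ in $\Le$.

\begin{thm}\label{thm:model}
\begin{enumerate}
\item The operator $\Lambda$ is bounded and injective on $\Le$, it has dense range, and $\Lambda\cA=\cM\Lambda$ on $\D(\cA)$.
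\item Every $f\in C_c^\infty(\R)$ belongs to $\D(\cA^{1/2})$, and
\begin{equation}\label{eq:formula}
\|\cA^{1/2}f\|_e^2=c\int_\R|\xi|\,|\coth\pi\xi|^{\beta}\,|\F_f(\xi)|^2d\xi .
\end{equation}
\item There is no constant $C$ such that $\|\cA^{1/2}U_0\|_e\le C\|\nabla U\|_2$ for all $U\in\cD$.
\end{enumerate}
\end{thm}
Section \ref{sec:model} contains the proof.

\begin{rem}
Up to a normalization, $\Lambda$ is the inverse of the operator $H_\psi$ of \cite{PS}, and item (1) is their relation for the exponent \eqref{eq:WH}. We prove it directly because we need it for the variational realization \eqref{eq:defA}.
\end{rem}

\subsection{General boundary conditions on Lipschitz domains}
Let $\Sigma$ be a relatively open subset of $\partial\Omega$ and let $\sigma:\Sigma\to\partial\Omega$ be locally bi-Lipschitz. Then
\[
V_\sigma=\{u\in H^1(\Omega);\ u=u\circ\sigma\text{ a.e.~on }\Sigma\}
\]
is a boundary condition, since the trace is continuous from $H^1(\Omega)$ to $L^2(\partial\Omega)$ and preimages of null sets under $\sigma$ are null.

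\begin{thm}\label{thm:main}
Let $\Omega$ be a Lipschitz domain and let $A$ be continuous on $\overline\Omega$.
\begin{enumerate}
\item If $N\nu\ne0$ on a subset of $\partial\Omega$ of positive measure, then there is a map $\sigma$ such that, for $V=V_\sigma$,
\[
V\not\subset\D(L^{1/2})\quad\text{and}\quad\D(L^{1/2})\not\subset V .
\]
\item If $N$ is Lipschitz, then \eqref{eq:kato} holds for every boundary condition if and only if $N\nu=0$ a.e.~on $\partial\Omega$.
\item If $A$ is constant, then \eqref{eq:kato} holds for every boundary condition if and only if $A$ is symmetric.
\end{enumerate}
\end{thm}
The proof is given in Section \ref{sec:bc}.

\begin{rem}
The conditions $V_\sigma$ are of the same nature as periodic ones. If $u\in V_\sigma$, then $(\Re u)^\pm\in V_\sigma$ and $\fa((\Re u)^+,(\Re u)^-)=0$. Since $A$ is real, $e^{-tL}$ preserves positivity \cite[Theorem 2.6]{Ouh}. Moreover $L1=L^*1=0$. Hence $e^{-tL}$ is a Markov semigroup which leaves the Lebesgue measure invariant.
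\end{rem}

\subsection{Optimality of the Lipschitz assumption}
Let $\omega:(0,\infty)\to(0,\infty)$ be non-decreasing, with $\omega(h)\to0$ and $\omega(h)/h\to\infty$ as $h\to0$.

\begin{thm}\label{thm:holder}
Let $d\ge4$ and $A=I+N$, where $N\neq0$ is a constant real skew-symmetric matrix. In suitable orthonormal coordinates, there is a function $\Xi\ge0$, with compact support in $(-1,1)^{d-1}$ and modulus of continuity at most $\omega$, with the following property. For
\[
\Omega=\{(X',t);\ X'\in(-1,1)^{d-1},\ -1<t<\Xi(X')\}\quad\text{and}\quad V=H^1(\Omega),
\]
neither of the spaces $V$ and $\D(L^{1/2})$ contains the other.
\end{thm}
We prove this in Section \ref{sec:holder}.

\begin{rem}
The function $\Xi$ can thus be H\"older continuous of every order less than one, whereas \eqref{eq:kato} holds when $\Xi$ is Lipschitz \cite{AT03}. Our construction needs four dimensions, and we make no claim about graph domains for $d=2,3$.
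\end{rem}

\section{Preliminaries and auxiliary results}\label{sec:prelim}

\subsection{Two facts about square roots}
The first is a case of the quadratic estimates of \cite{Mc86}, and the second is a classical duality argument, see \cite{Lions}. We include the short proofs.

\begin{lem}\label{lem:square}
Let $T$ be injective and m-accretive in a Hilbert space, and put
\[
S_T(u)=\int_0^\infty\|T(\lambda+T)^{-1}u\|^2d\lambda .
\]
Then $\frac2\pi\|T^{1/2}u\|^2\le S_T(u)\le\frac\pi2\|T^{1/2}u\|^2$ for all $u\in\D(T^{1/2})$.
\end{lem}
\begin{proof}
By Sz.-Nagy's dilation theorem, the resolvents $(\lambda+T)^{-1}$, $\lambda>0$, are the compressions of $(\lambda+\ii Y)^{-1}$ for a self-adjoint operator $Y$ in a larger space. By \eqref{eq:bal} and partial fractions, $T^{1/2}(\lambda+T)^{-1}$ is the compression of $(\ii Y)^{1/2}(\lambda+\ii Y)^{-1}$. As $\int_0^\infty|y|(\lambda^2+y^2)^{-1}d\lambda\le\frac\pi2$, the spectral theorem gives
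\begin{equation}\label{eq:quad}
\int_0^\infty\|T^{1/2}(\lambda+T)^{-1}h\|^2d\lambda\le\frac\pi2\|h\|^2
\end{equation}
for all $h$. The choice $h=T^{1/2}u$ is the upper bound. Since $T$ is injective, it has dense range and $\int_0^\infty T(\lambda+T)^{-2}h\,d\lambda=h$. For the same $h$, we get
\[
\|h\|^2=\int_0^\infty\big\langle T(\lambda+T)^{-1}u,(T^*)^{1/2}(\lambda+T^*)^{-1}h\big\rangle d\lambda ,
\]
and \eqref{eq:quad} for $T^*$ gives the lower bound.
\end{proof}

\begin{lem}\label{lem:dual}
If $\D(L^{1/2})\subset V$, then $V\subset\D((L^*)^{1/2})$.
\end{lem}
\begin{proof}
Let $T=1+L$, $u\in\D(T)$ and $v\in V$. By the closed graph theorem,
\[
|\langle Tu,v\rangle|\le C\|u\|_{H^1}\|v\|_{H^1}\le C'\|T^{1/2}u\|\,\|v\|_{H^1}.
\]
Since $T^{1/2}$ maps $\D(T)$ onto $\D(T^{1/2})$, this says that $v\in\D((T^{1/2})^*)$.
\end{proof}

\subsection{The energy space of the half-plane}
For $R\ge1$ and any measurable set $E\subset(-1,1)$ with $|E|\ge1$,
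\begin{equation}\label{eq:poinc}
\|U\|_{H^1(Q_R)}\le C_R\big(\|\nabla U\|_{L^2(Q_R)}+\|U_0\|_{L^2(E)}\big),
\end{equation}
where $C_R$ does not depend on $E$. Indeed, let $a$ be the mean of $U$ on $Q_R$. The Poincar\'e and trace inequalities bound $\|U-a\|_{H^1(Q_R)}$ and $\|U_0-a\|_{L^2(-1,1)}$ by the gradient, and $|a|\le\|U_0\|_{L^2(E)}+\|U_0-a\|_{L^2(E)}$.

\begin{lem}\label{lem:E}
The space $\cE$ is complete, $\cD$ is dense in it, and $\cA$ is m-accretive. If $\mu>0$, $U\in\cD$ and $Z\in\cE$ satisfy
\begin{equation}\label{eq:limit}
\fq(Z,\Phi)+\mu\langle Z_0,\Phi_0\rangle_e=\fq(U,\Phi)\quad\text{for all }\Phi\in\cD,
\end{equation}
then $Z_0=\cA(\mu+\cA)^{-1}U_0$.
\end{lem}
\begin{proof}
Completeness follows from \eqref{eq:poinc}. Truncating real and imaginary parts shows that bounded functions are dense. Let $\theta_R$ be the radial cut-off which equals $1$ up to radius $R$, vanishes beyond radius $R^2$, and is affine in the logarithm of the radius in between. Then $\|\nabla\theta_R\|_2^2=\pi/\ln R$, so $\theta_RU\to U$ in $\cE$ when $U\in\cE$ is bounded. Reflection and mollification then give the density of $\cD$.

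The traces of elements of $\cE$ are dense in $\Le$, and $\Re\fq(U,U)=\|\nabla U\|_2^2$. If $f=0$ in \eqref{eq:defA}, the choice $\Phi=U$ gives $U=0$ and thus $g=0$. So $\cA$ is a well defined accretive operator, and $\mu+\cA$ is onto by the Lax--Milgram lemma in $\cE$. Finally, \eqref{eq:limit} extends to $\Phi\in\cE$ and then reads $\cA(U_0-Z_0)=\mu Z_0$. Hence $U_0-Z_0=\mu(\mu+\cA)^{-1}U_0$, which is the last claim.
\end{proof}

\section{Proof of Theorem \ref{thm:model} and a transfer principle}\label{sec:model}

\subsection{Proof of Theorem \ref{thm:model}(1)}
Powers of $\Gamma$ are defined on $\{\Re z\ge0\}\setminus\{0\}$ by the logarithm which is real on $(0,\infty)$. We have
\begin{equation}\label{eq:modm}
\Big|m\Big(\xi+\frac\ii2\Big)\Big|^2=\Big(\frac\pi{\cosh\pi\xi}\Big)^\beta,\qquad |m(\xi)|^2=|\xi|\Big(\frac\pi{|\sinh\pi\xi|}\Big)^\beta .
\end{equation}
The first identity shows that $\Lambda$ is bounded and injective with dense range. Its adjoint has the multiplier $m^*(\cdot+\ii/2)$, where
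\[
m^*(z)=\frac{\Gamma(-\ii z)^{1-\rho}}{\Gamma(1+\ii z)^\rho}.
\]
This function is analytic for $0<\Im z<1$ and continuous on the closed strip except at $0$, where it is $O(|z|^{\rho-1})$. By Stirling's formula, $m$ and $m^*$ decay exponentially at infinity in this strip. The recurrence for $\Gamma$ and \eqref{eq:WH} yield
\begin{equation}\label{eq:fe}
c\,m^*(\xi+\ii)=\overline{\psi(\xi)}\,m^*(\xi),\qquad\xi\in\R\setminus\{0\}.
\end{equation}
The singularity at $0$ is integrable. Hence, for $g\in C_c^\infty(\R)$, Cauchy's theorem gives
\begin{equation}\label{eq:shift}
\Lambda^*g(x)=\frac1{\sqrt{2\pi}}\int_{\R+\ii b}e^{\ii xz}m^*(z)\F_g(z)\,dz,\qquad 0\le b\le1 .
\end{equation}
Define
\[
G(x,y)=\frac1{\sqrt{2\pi}}\int_\R e^{\ii x\xi-y|\xi|}m^*(\xi)\F_g(\xi)\,d\xi .
\]
This function is harmonic and smooth up to the boundary, and $G_0=\Lambda^*g\in\Le$. Also $\|\nabla G\|_2^2=\int|\xi||m^*\F_g|^2d\xi$ is finite, because $2\rho-1>-1$. Thus $G\in\cE$. Using \eqref{eq:fe}, the identity $c\F_g(\xi)=\F_{\cM g}(\xi+\ii)$, and \eqref{eq:shift} for $\cM g$ with $b=1$, we find
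\[
(-\partial_yG-k\partial_xG)(x,0)=\frac1{\sqrt{2\pi}}\int_\R e^{\ii x\xi}\,\overline{\psi(\xi)}\,m^*(\xi)\F_g(\xi)\,d\xi=e^x\,\Lambda^*\cM g(x).
\]
The left-hand side is the conormal derivative of $G$ for $B_k^\top$. By Green's formula,
\[
\fq(\Phi,G)=\langle\Phi_0,\Lambda^*\cM g\rangle_e
\]
for $\Phi\in\cD$, and then for $\Phi\in\cE$ by density. Now let $f\in\D(\cA)$, with $U$ as in \eqref{eq:defA}. Then
\[
\langle\Lambda\cA f,g\rangle_e=\langle\cA f,G_0\rangle_e=\fq(U,G)=\langle\Lambda f,\cM g\rangle_e .
\]
As $g$ is arbitrary, $\Lambda\cA f=ce^{-x}\Lambda f$, which proves (1). In particular $\cA$ is injective.

\subsection{Proof of Theorem \ref{thm:model}(2) and (3)}
By (1), $\Lambda$ intertwines the resolvents of $\cA$ and $\cM$. By \eqref{eq:bal}, $\Lambda\cA^{1/2}=\cM^{1/2}\Lambda$ on $\D(\cA)$.

Let $f\in C_c^\infty(\R)$. The function $m$ is bounded and continuous for $0\le\Im z\le\frac12$. Moving the line of integration to $\R$, we see that $\Lambda f\in L^2(\R)$, with Fourier transform $m\F_f$. This means that $\Lambda f\in\D(\cM^{1/2})$ and $\F^e_{\cM^{1/2}\Lambda f}=\sqrt c\,m\F_f$. Define $g$ by
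\[
\F^e_g(\xi)=\sqrt c\,\frac{m(\xi)}{m(\xi+\ii/2)}\,\F_f(\xi).
\]
By \eqref{eq:modm}, $\|g\|_e^2$ is the right-hand side of \eqref{eq:formula}, which is finite. Moreover $\Lambda g=\cM^{1/2}\Lambda f$. For $h=(1+\cA)^{-1}f$, it follows that
\[
\Lambda\cA^{1/2}h=\cM^{1/2}(1+\cM)^{-1}\Lambda f=(1+\cM)^{-1}\Lambda g=\Lambda(1+\cA)^{-1}g .
\]
As $\Lambda$ is injective, $\cA^{1/2}h=(1+\cA)^{-1}g\in\D(\cA)$. Therefore $f=h+\cA h$ belongs to $\D(\cA^{1/2})$, and $\cA^{1/2}f=(1+\cA)\cA^{1/2}h=g$. This proves (2).

For (3), take $U\in\cD$ with $U_0\ne0$ and put $U^R=U(\cdot/R)$. Then $\|\nabla U^R\|_2=\|\nabla U\|_2$, while
\[
\|\cA^{1/2}U^R_0\|_e^2=c\int_\R|\xi|\,|\coth(\pi\xi/R)|^\beta|\F_{U_0}(\xi)|^2d\xi\longrightarrow\infty\quad\text{as }R\to\infty .
\]
The theorem is proved. \qed

\subsection{A transfer principle}\label{ss:transfer}
Let $L$ be given by \eqref{eq:form}. Suppose that we have positive numbers $\kappa_j$ and $\lambda_j$, $j\ge1$, with $\lambda_j\to\infty$, and put
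\[
\fa_j=\kappa_j\fa,\qquad\langle u,v\rangle_j=\kappa_j\lambda_j\int_\Omega u\overline v,\qquad\|u\|_j^2=\langle u,u\rangle_j .
\]
Suppose also that $\cU_j:V\to H^1(Q_j)$ are linear maps such that
\begin{equation}\label{eq:Ubound}
\|\nabla\cU_jv\|^2_{L^2(Q_j)}\le C\Re\fa_j(v,v),\qquad v\in V,\ j\ge1 .
\end{equation}
Let $U\in\cD$ and $\eta>0$. For $j$ so large that $U$ is supported in $(-j,j)\times[0,j)$, the Lax--Milgram lemma gives a unique $w_j=w_j(\eta)\in V$ with
\begin{equation}\label{eq:wj}
\fa_j(w_j,v)+\eta\langle w_j,v\rangle_j=\fq(U,\cU_jv),\qquad v\in V .
\end{equation}
The choice $v=w_j$ yields, with $C$ independent of $j$, $\eta$ and $U$,
\begin{equation}\label{eq:energy}
\Re\fa_j(w_j,w_j)+\eta\|w_j\|_j^2\le C\|\nabla U\|_2^2 .
\end{equation}

\begin{prop}\label{prop:transfer}
Assume that there is $\gamma>0$ such that, for all $U\in\cD$ and $\eta>0$,
\begin{equation}\label{eq:liminf}
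\liminf_{j\to\infty}\|w_j(\eta)\|_j^2\ge\gamma\eta^{\gamma-1}\|\cA(\eta^\gamma+\cA)^{-1}U_0\|_e^2 .
\end{equation}
Then $V\not\subset\D(L^{1/2})$.
\end{prop}
\begin{proof}
Suppose that $V\subset\D(L^{1/2})$, and let $T=1+L$. By the closed graph theorem, $\|T^{1/2}u\|^2\le C(\Re\fa(u,u)+\|u\|^2)$ on $V$. For $u_j=w_j(1/\lambda_j)$, the bound \eqref{eq:energy} thus gives $\kappa_j\|T^{1/2}u_j\|^2\le C\|\nabla U\|_2^2$. Substitution in \eqref{eq:wj} shows that, for $\lambda>0$,
\[
w_j\Big(\frac{1+\lambda}{\lambda_j}\Big)=u_j-\lambda(\lambda+T)^{-1}u_j=T(\lambda+T)^{-1}u_j .
\]
By Lemma \ref{lem:square},
\[
\int_{1/\lambda_j}^\infty\|w_j(\eta)\|_j^2\,d\eta=\kappa_jS_T(u_j)\le C\|\nabla U\|_2^2 .
\]
Fatou's lemma, \eqref{eq:liminf} and the change of variable $\mu=\eta^\gamma$ give $S_\cA(U_0)\le C\|\nabla U\|_2^2$, with $C$ independent of $U$. By Lemma \ref{lem:square} again, this contradicts Theorem \ref{thm:model}(3).
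\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:bc}
We first put the coefficients in normal form at a boundary point. We then define the identifications and check \eqref{eq:liminf} with $\gamma=\frac12$. Points of $\R^d$ are written $X=(s,z,t)\in\R\times\R^{d-2}\times\R$, and $(e_1,\dots,e_d)$ is the canonical basis. When $d=2$, the variable $z$ is absent.

\subsection{A normal form}\label{ss:normal}
Assume the hypothesis of item (1). Locally $\Omega=\{t>\varphi(s,z)\}$ with $\varphi$ Lipschitz. Choose a boundary point $p=(p',\varphi(p'))$ such that $p'$ is a Lebesgue point of $\nabla\varphi$ and $N(p)\nu(p)\ne0$. The map
\[
\Psi(X',t)=\big(p'+X',\varphi(p'+X')+t\big)
\]
is bi-Lipschitz, has Jacobian $1$, and parametrizes $\Omega$ near $p$ by $\{t>0\}$ near $0$. It transforms $A$ into $\widetilde A=(D\Psi)^{-1}(A\circ\Psi)(D\Psi)^{-\top}$. By the choice of $p'$ and the continuity of $A$,
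\begin{equation}\label{eq:blow}
\widetilde A(r\,\cdot)\to A_0\quad\text{as $r\to0$, in $L^2$ of every bounded subset of }\{t>0\},
\end{equation}
where $A_0=D\Psi(0)^{-1}A(p)D\Psi(0)^{-\top}$. Let $S_0$ and $N_0$ be the symmetric and skew-symmetric parts of $A_0$. Since $D\Psi(0)^{-\top}e_d$ is parallel to $\nu(p)$, we have $N_0e_d\ne0$.

Next, replace $\Psi$ by $\Psi\circ P$, where $P=S_0^{1/2}O$ and the orthogonal matrix $O$ makes $P^\top e_d$ a positive multiple of $e_d$. The map $P$ preserves $\{t>0\}$. The new matrix $A_0$ has symmetric part $I$, and $N_0e_d$ is still a non-zero vector, orthogonal to $e_d$. After one more orthogonal map fixing $e_d$, we have \eqref{eq:blow} with
\begin{equation}\label{eq:A0}
A_0=I+N_0,\qquad N_0e_d=ke_1,\qquad k>0,
\end{equation}
and $|\det D\Psi|$ is a constant $J$. The $(s,t)$ block of $A_0$ is the matrix $B_k$ of \eqref{eq:B}.

\subsection{The identifications}
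Let $\Pi=(1,3)\times(0,1)^{d-2}\times(0,1)$. For $j\ge1$, set
\[
\epsilon_j=e^{-2j},\qquad\tau_j=je^j,
\]
and, for $|x|<j$ and $1\le l\le j$,
\[
a_{j,l}(x)=1+\epsilon_j(x+3lj),\qquad b_j(x)=2+e^{x-j}.
\]
Since $4j^2\epsilon_j<1$, the ranges of $a_{j,1},\dots,a_{j,j}$ are disjoint subintervals of $(1,2)$. The range of $b_j$ lies in $(2,3)$.

By \eqref{eq:blow}, we can choose numbers $r_j>0$ such that the boxes $r_j\overline\Pi$ lie in the domain of $\Psi$ and
\begin{equation}\label{eq:rj}
r_{j+1}<\frac{r_j}3,\qquad\|A_j-A_0\|_{L^2(\Pi)}\le\epsilon_j^2,\qquad\text{where }A_j=\widetilde A(r_j\,\cdot).
\end{equation}
These boxes are pairwise disjoint. For $v\in H^1(\Omega)$, write $v^{(j)}(X)=v(\Psi(r_jX))$, $X\in\Pi$. We impose the conditions
\begin{equation}\label{eq:glue}
v^{(j)}(a_{j,l}(x),z,0)=v^{(j)}(b_j(x),z,0)\quad\text{for a.e. }(x,z)\in(-j,j)\times(0,1)^{d-2},
\end{equation}
for all $j\ge1$ and $1\le l\le j$.

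\begin{prop}\label{prop:glue}
Let $V$ be a boundary condition whose elements satisfy \eqref{eq:glue}. Assume that $V$ contains every $v\in H^1(\Omega)$ which satisfies \eqref{eq:glue} and is supported in one of the sets $\Psi(r_j\overline\Pi)$. Then $V\not\subset\D(L^{1/2})$.
\end{prop}

\begin{proof}
\emph{Step 1: normalization.}
We use Section \ref{ss:transfer} with $\kappa_j=(jJr_j^{d-2})^{-1}$ and $\lambda_j=\tau_j^2r_j^{-2}$. If $v$ is supported in $\Psi(r_j\overline\Pi)$, then
\begin{equation}\label{eq:local}
\fa_j(u,v)=\frac1j\int_\Pi A_j\nabla u^{(j)}\cdot\nabla\overline{v^{(j)}},\qquad\langle u,v\rangle_j=\frac{\tau_j^2}j\int_\Pi u^{(j)}\overline{v^{(j)}} .
\end{equation}
Write $\nn g^2=j^{-1}\int_\Pi|g|^2$. For every $v\in V$, we have $\nn{\nabla v^{(j)}}^2\le C\Re\fa_j(v,v)$ and $\tau_j\nn{v^{(j)}}\le\|v\|_j$.

Fix a real $\chi\in C_c^\infty((0,1)^{d-2})$ with $\int\chi^2=1$, with the convention $\chi=1$ if $d=2$. For $(x,y)\in Q_j$, define
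\begin{align*}
\cU_jv(x,y)&=\frac1j\sum_{l=1}^j\int v^{(j)}(a_{j,l}(x),z,\epsilon_jy)\chi(z)\,dz,\\
\cW_jv(x,y)&=\int v^{(j)}(b_j(x),z,y/\tau_j)\chi(z)\,dz .
\end{align*}
By \eqref{eq:glue}, these two functions have the same trace on $\{y=0\}$. The Cauchy--Schwarz inequality and the dilation invariance of the planar Dirichlet integral give $\|\nabla\cU_jv\|_{L^2(Q_j)}\le\nn{\nabla v^{(j)}}$, so \eqref{eq:Ubound} holds. Under the substitution $(s,t)=(b_j(x),y/\tau_j)$,
\begin{equation}\label{eq:subs}
\frac{ds\,dt}j=\frac{e^x\,dx\,dy}{\tau_j^2},\qquad\partial_s=\frac{\tau_j}je^{-x}\partial_x,\qquad\partial_t=\tau_j\partial_y .
\end{equation}
It follows that
\begin{equation}\label{eq:Wbound}
\int_{Q_j}|\cW_jv|^2e^xdxdy\le\|v\|_j^2,\qquad\int_{Q_j}|\partial_y\cW_jv|^2e^xdxdy\le C\Re\fa_j(v,v).
\end{equation}

\emph{Step 2: compactness.}
Fix $U\in\cD$ and $\eta=\mu^2$ with $\mu>0$. Let $w_j$ solve \eqref{eq:wj}, and pass to a subsequence along which $\|w_j\|_j$ tends to its lower limit. Constants may now depend on $U$, $\mu$ and the test functions below, but not on $j$. Put $Z_j=\cU_jw_j$ and $W_j=\cW_jw_j$.

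By \eqref{eq:energy} and \eqref{eq:Wbound}, $W_j$ is bounded in $H^1((0,j);L^2((-j,j),e^xdx))$. So the common trace of $W_j$ and $Z_j$ is bounded in $L^2((-j,j),e^xdx)$. By \eqref{eq:Ubound} and \eqref{eq:poinc}, $Z_j$ is bounded in each $H^1(Q_R)$. Along a further subsequence, and for every $R$, we have $Z_j\to Z$ weakly in $H^1(Q_R)$ and $W_j\to W$ weakly in $H^1((0,R);L^2(-R,R))$. Lower semicontinuity of the norms and weak continuity of the traces give $Z\in\cE$, $W\in H^1((0,\infty);\Le)$, $W_0=Z_0$ and
\begin{equation}\label{eq:Wlsc}
\int_{\R^2_+}|W|^2e^xdxdy\le\liminf_{j\to\infty}\|w_j\|_j^2 .
\end{equation}

\emph{Step 3: the limit equation.}
Let $\Phi,\Theta\in\cD$ with $\Phi_0=\Theta_0$. For large $j$, define smooth functions $v'$ and $v''$ on $\Pi$ by
\[
v'(a_{j,l}(x),z,\epsilon_jy)=\Phi(x,y)\chi(z),\qquad v''(b_j(x),z,y/\tau_j)=\Theta(x,y)\chi(z),
\]
for $(x,y)\in Q_j$ and $1\le l\le j$, and by $0$ elsewhere. Let $v$ vanish outside $\Psi(r_j\Pi)$, with $v^{(j)}=v'+v''$. Then $v\in V$ and $\cU_jv=\Phi$.

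We abbreviate $w=w_j^{(j)}$. By \eqref{eq:energy},
\begin{equation}\label{eq:wb}
\nn{\nabla w}+\tau_j\nn w\le C .
\end{equation}
The support of $v'$ has measure $O(j\epsilon_j^2)$. Using \eqref{eq:subs} for $v''$, we obtain
\begin{equation}\label{eq:small}
\nn{v'}+\nn{\nabla_zv'}\le C\epsilon_j,\qquad\nn{\nabla_zv''}+\nn{\partial_sv''}\le\frac Cj,\qquad\nn{\partial_s\partial_tv''}\le\frac{C\tau_j}j .
\end{equation}
Moreover $\|\nabla v^{(j)}\|_\infty\le C/\epsilon_j$. By \eqref{eq:rj}, replacing $A_j$ by $A_0$ in \eqref{eq:local} therefore changes $\fa_j(w_j,v)$ by $O(\epsilon_j)$.

We now expand $A_0\nabla w\cdot\nabla\overline{v^{(j)}}$ by means of \eqref{eq:A0}. By \eqref{eq:wb} and \eqref{eq:small}, the terms containing $\nabla_zv'$, $\nabla_zv''$ or $\partial_sv''$ contribute $o(1)$. Two further kinds of terms contribute $o(1)$ after tangential integrations by parts:
\[
\frac1j\int_\Pi\partial_{z_n}w\,\partial_s\overline{v'}=\frac1j\int_\Pi\partial_sw\,\partial_{z_n}\overline{v'}=O(\epsilon_j),\qquad
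\frac1j\int_\Pi\partial_sw\,\partial_t\overline{v''}=-\frac1j\int_\Pi w\,\partial_s\partial_t\overline{v''}=O(1/j).
\]
What is left is
\begin{align*}
\fa_j(w_j,v)&=\frac1j\int_\Pi\Big(B_k\nabla_{s,t}w\cdot\nabla_{s,t}\overline{v'}+\partial_tw\,\partial_t\overline{v''}\Big)+o(1)\\
&=\fq(Z_j,\Phi)+\int_{Q_j}\partial_yW_j\,\partial_y\overline\Theta\,e^xdxdy+o(1).
\end{align*}
Similarly, since $\tau_j^2\nn w\nn{v'}\le C\tau_j\epsilon_j\to0$,
\[
\langle w_j,v\rangle_j=\int_{Q_j}W_j\overline\Theta\,e^xdxdy+o(1).
\]
Letting $j\to\infty$ in \eqref{eq:wj}, we arrive at
\begin{equation}\label{eq:coupled}
\fq(Z,\Phi)+\int_{\R^2_+}\big(\partial_yW\,\partial_y\overline\Theta+\mu^2W\overline\Theta\big)e^xdxdy=\fq(U,\Phi).
\end{equation}

\emph{Step 4: conclusion.}
Taking $\Phi=0$ and $\Theta$ supported in $\{y>0\}$ gives $\partial_y^2W=\mu^2W$. As $W$ is square integrable, $W(x,y)=e^{-\mu y}Z_0(x)$. The integral in \eqref{eq:coupled} thus equals $\mu\langle Z_0,\Theta_0\rangle_e$, and the choice $\Theta=\Phi$ gives \eqref{eq:limit}. By Lemma \ref{lem:E} and \eqref{eq:Wlsc},
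\[
\liminf_{j\to\infty}\|w_j\|_j^2\ge\frac1{2\mu}\|\cA(\mu+\cA)^{-1}U_0\|_e^2 .
\]
This is \eqref{eq:liminf} with $\gamma=\frac12$, so Proposition \ref{prop:transfer} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}
Choose two distinct boundary points as in Section \ref{ss:normal}. In disjoint neighbourhoods of them, carry out the construction for $A$ at the first point and for $A^\top$ at the second. The two families of conditions \eqref{eq:glue} together define a space $V=V_\sigma$, where $\sigma$ sends $\Psi(r_j(a_{j,l}(x),z,0))$ to $\Psi(r_j(b_j(x),z,0))$ in each of the two charts. Proposition \ref{prop:glue} gives $V\not\subset\D(L^{1/2})$ and $V\not\subset\D((L^*)^{1/2})$. By Lemma \ref{lem:dual}, the latter implies $\D(L^{1/2})\not\subset V$.

\subsection{Proof of Theorem \ref{thm:main}(2) and (3)}
The condition in (2) is necessary by (1). Conversely, let $N$ be Lipschitz with $N\nu=0$ a.e., and let $u,v\in C^\infty(\overline\Omega)$. Skew-symmetry gives $N\nabla u\cdot\nu=0$ a.e.~on $\partial\Omega$, and $-\Div(N\nabla u)=b\cdot\nabla u$, where $b_n=-\sum_l\partial_lN_{ln}$ is bounded. Hence
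\[
\int_\Omega N\nabla u\cdot\nabla\overline v=\int_\Omega(b\cdot\nabla u)\overline v ,
\]
and this extends to $u,v\in H^1(\Omega)$ by density. Let $V$ be any boundary condition, and let $L_0$ be the self-adjoint operator attached to $A-N$ and $V$. The last identity shows that $\D(L)=\D(L_0)$. By Kato's generalization of the Heinz inequality \cite{KatoHeinz}, two m-accretive operators with the same domain have square roots with the same domain. So $\D(L^{1/2})=\D(L_0^{1/2})=V$.

Finally, the divergence theorem gives $\int_{\partial\Omega}\nu X^\top=|\Omega|\,I$. A constant matrix $N$ with $N\nu=0$ a.e.~therefore vanishes, and (3) follows from (2). \qed

\section{Proof of Theorem \ref{thm:holder}}\label{sec:holder}
Choose orthonormal coordinates in which $A$ is block diagonal with first block $B_k$, $k>0$. We write points as $(x,y,z,\zeta)\in\R^3\times\R^{d-3}$. The last component of $\zeta$ is the vertical variable $t$, and $X'$ collects all the other coordinates. This time we check \eqref{eq:liminf} with $\gamma=1$.

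\subsection{The domain}
Fix $j\ge1$. For $l\in\mathbb Z$, let $x_l=l/j$ and $I_l=(x_l,x_l+\frac1{2j})$. The rooms are the boxes
\[
K_l=I_l\times(-e^{x_l},0)\times(0,2),\qquad -j^2\le l<j^2,
\]
of volume $e^{x_l}/j$. The trace embedding $H^1(K_l)\to L^4(\partial K_l)$ and the Poincar\'e inequality give a constant $C_j$ such that
\begin{equation}\label{eq:trace}
\|h-h_{K_l}\|^2_{L^4(\partial K_l)}\le C_j\|\nabla h\|^2_{L^2(K_l)}
\end{equation}
for all these rooms and all $h\in H^1(K_l)$, where $h_{K_l}$ is the mean of $h$. Choose $0<\delta_j\le1/j$ with $C_j\delta_j^{1/2}\le1/j$. Let $G_j\subset\R^3$ be the open set formed by the plate $Q_j\times(0,\delta_j)$, the rooms, and the openings $I_l\times\{0\}\times(0,\delta_j)$ between them.

Choose $\ell_j\ge1$ with $|G_j|\ell_j^{-2}\le\delta_j^2$, and let $Y_j=G_j\times(0,\ell_j)^{d-3}$. Put
\[
\Xi_j(X')=\big(\ell_j-M_j\operatorname{dist}(X',G_j\times(0,\ell_j)^{d-4})\big)_+,\qquad T_j=\{0<t<\Xi_j(X')\}.
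\]
The tower $T_j$ contains $Y_j$. We take $M_j$ so large that $|T_j\setminus Y_j|\le\delta_j^2$.

Next, fix disjoint closed balls in $(\frac14,\frac34)^{d-1}$, with centres $p_j$. Choose $h_j>0$ such that $M_jh\le2^{-j}\omega(h)$ for $h\le h_j$. Then choose $0<r_j\le\delta_j$ so small that $r_j\ell_j\le2^{-j}\omega(h_j)$ and that the function $r_j\Xi_j((\cdot-p_j)/r_j)$ is supported in the $j$th ball. The modulus of continuity of this function is at most $\min(M_jh,r_j\ell_j)\le2^{-j}\omega(h)$. Let $\Xi$ be the sum of these functions for $x\ge0$, extended evenly in $x$. Its modulus of continuity is at most $\omega$.

The reflection $x\mapsto-x$ preserves $\Omega$ and turns $A^\top$ into a matrix of the same type as $A$, with first block $B_k$. By Lemma \ref{lem:dual}, it is thus enough to prove that $H^1(\Omega)\not\subset\D(L^{1/2})$ for every such matrix.

\subsection{Normalization and compactness}
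We take $\kappa_j=\delta_j^{-1}r_j^{2-d}$ and $\lambda_j=\delta_jr_j^{-2}\ge j$. For $v\in H^1(\Omega)$, let $v^{(j)}(X)=v((p_j,0)+r_jX)$, $X\in T_j$. The contributions of the $j$th tower to $\fa_j(u,v)$ and $\langle u,v\rangle_j$ are
\[
\frac1{\delta_j}\int_{T_j}A\nabla u^{(j)}\cdot\nabla\overline{v^{(j)}}\qquad\text{and}\qquad\int_{T_j}u^{(j)}\overline{v^{(j)}} .
\]
Fix a real $\chi\in C_c^\infty((0,1)^{d-3})$ with $\int\chi^2=1$, and set $\chi_j=\ell_j^{-(d-3)/2}\chi(\cdot/\ell_j)$. Define
\[
\widetilde v=\int v^{(j)}(\cdot,\zeta)\chi_j(\zeta)\,d\zeta\in H^1(G_j),\qquad\cU_jv=\frac1{\delta_j}\int_0^{\delta_j}\widetilde v(\cdot,\cdot,z)\,dz .
\]
The Cauchy--Schwarz inequality gives \eqref{eq:Ubound}.

Fix $U\in\cD$ and $\eta>0$, let $w_j$ solve \eqref{eq:wj}, and pass to a subsequence along which $\|w_j\|_j$ tends to its lower limit. Put $Z_j=\cU_jw_j$. Let $g_j$ be the step function on $(-j,j)$ whose value on $(x_l,x_{l+1})$ is the mean of $\widetilde w_j$ over $K_l$. Then
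\begin{equation}\label{eq:gj}
\int_{-j}^j|g_j|^2e^xdx\le e^{1/j}\|w_j\|_j^2\le C .
\end{equation}
Let $E_j=(-j,j)\cap\bigcup_lI_l$. Each opening has area at most $\delta_j$. H\"older's inequality on the openings, \eqref{eq:trace} and \eqref{eq:energy} therefore give
\begin{equation}\label{eq:mouth}
\int_{E_j}|(Z_j)_0-g_j|^2dx\le C_j\delta_j^{1/2}\cdot\frac1{\delta_j}\sum_l\|\nabla\widetilde w_j\|^2_{L^2(K_l)}\le\frac Cj .
\end{equation}
Since $|E_j\cap(-1,1)|=1$, we infer from \eqref{eq:poinc} that $Z_j$ is bounded in each $H^1(Q_R)$. Along a subsequence, $Z_j\to Z$ weakly in these spaces, and $(Z_j)_0\to Z_0$ in $L^2_{\rm loc}(\R)$ by compactness of the trace. Now $g_j(x+\frac1{2j})=g_j(x)$ on $E_j$. So \eqref{eq:mouth} and the continuity of translations show that $g_j\to Z_0$ in $L^2_{\rm loc}(\R)$. With \eqref{eq:gj}, we get
\begin{equation}\label{eq:Zlsc}
Z\in\cE,\qquad\|Z_0\|_e^2\le\liminf_{j\to\infty}\|w_j\|_j^2 .
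\end{equation}

\subsection{The limit equation}
Let $\Phi\in\cD$. Let $\pi_j:\R\to\R$ be the continuous function which equals $x_l$ on each $I_l$ and has slope $2$ in between. On $\R^2$, put
\[
\Phi_j(x,y)=\Phi(x,y_+)+\big(\Phi_0(\pi_j(x))-\Phi_0(x)\big)(1-jy_+)_+ .
\]
Since $|\pi_j(x)-x|\le1/j$, the functions $\Phi_j$ are uniformly bounded and uniformly Lipschitz. On $\R^2_+$ they are supported in a fixed bounded set and differ from $\Phi$ on a set of area $O(1/j)$. Hence $\nabla\Phi_j\to\nabla\Phi$ in $L^2(\R^2_+)$. On the room $K_l$, the function $\Phi_j$ is the constant $\Phi_0(x_l)$.

Let $v$ vanish outside the $j$th tower, with $v^{(j)}=\Phi_j(x,y)\chi_j(\zeta)$ on $T_j$. As $\chi_j$ vanishes near $t=0$, we have $v\in H^1(\Omega)$. Also $\cU_jv=\Phi_j$ on $Q_j$. Our choices of $M_j$ and $\ell_j$ give
\[
\int_{T_j\setminus Y_j}\big(|v^{(j)}|^2+|\nabla v^{(j)}|^2\big)+\int_{Y_j}|\nabla_\zeta v^{(j)}|^2\le C\delta_j^2 .
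\]
By \eqref{eq:energy}, these parts contribute $o(1)$ to $\fa_j(w_j,v)$ and to $\langle w_j,v\rangle_j$. The only remaining derivatives of $v^{(j)}$ are those in $(x,y)$ over the plate. Since $A$ is block diagonal,
\[
\fa_j(w_j,v)=\fq(Z_j,\Phi_j)+o(1)\longrightarrow\fq(Z,\Phi).
\]
The plate contributes $O(\delta_j^{1/2})$ to $\langle w_j,v\rangle_j$, so
\[
\langle w_j,v\rangle_j=\sum_le^{x_l}\,\overline{\Phi_0(x_l)}\int_{x_l}^{x_{l+1}}g_j\,dx+o(1)\longrightarrow\langle Z_0,\Phi_0\rangle_e .
\]
Thus \eqref{eq:wj} yields \eqref{eq:limit} with $\mu=\eta$. Lemma \ref{lem:E} and \eqref{eq:Zlsc} give \eqref{eq:liminf} with $\gamma=1$, and Proposition \ref{prop:transfer} concludes the proof. \qed

\section{Examples}\label{sec:ex}

\subsection{The Laplacian on a rectangle}
Let $\Omega=(-1,1)\times(0,1)$. Let $V$ consist of all $u\in H^1(\Omega)$ such that
\[
u\big(\pm4^{-j}(1+e^{-2j}(x+3lj)),0\big)=u\big(\pm4^{-j}(2+e^{x-j}),0\big)\quad\text{for a.e. }x\in(-j,j),
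\]
for all $j\ge1$, $1\le l\le j$ and both choices of the common sign. For $k\in\R$, let $L_k$ be attached to $V$ and to the matrix $B_k$. Each $L_k$ acts as $-\Delta$ inside $\Omega$, and $L_k^*=L_{-k}$.

For $k>0$, Proposition \ref{prop:glue} applies with $\Psi$ the identity and $r_j=4^{-j}$. For $k<0$, it applies with $\Psi(s,t)=(-s,t)$. Therefore
\[
\D(L_k^{1/2})=V\iff k=0 .
\]
For this fixed boundary condition, the square root property is destroyed by arbitrarily small constant perturbations of the identity matrix.

\subsection{Two skew fields on a ball}
Let $\Omega$ be the unit ball of $\R^3$ and let $A(X)\xi=\xi+H(X)\times\xi$, where $H$ is a real Lipschitz vector field. By Theorem \ref{thm:main}(2), the square root property holds for every boundary condition exactly when $H$ is normal to the unit sphere. It thus holds for all $V$ when $H(X)=kX$, however large $k$ is. It fails for some $V_\sigma$ when $H(X)=ke_3$, however small $k\ne0$ is.

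\end{document}
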